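\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\rH}{\widetilde{H}}

\title{Unobstructed Stanley-Reisner Spheres and Their Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
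\maketitle

\begin{abstract}
We show that the Stanley-Reisner ring of a combinatorial sphere has trivial $T^2$ whenever all its two-dimensional links belong to a list of eight $2$-spheres, and that this list cannot be enlarged. This contains the known $T^2$ vanishing theorems for dual associahedra and simply laced cluster complexes. We then determine which $3$-spheres have trivial $T^2$. Finally we disprove a conjecture of Christophersen and Ilten. In every dimension at least three there is a flag sphere all of whose proper links have trivial $T^2$, but whose Fano Stanley-Reisner schemes are singular points of their Hilbert schemes.
\end{abstract}

\section*{Introduction}

In \cite[Theorem 5.3]{CI}, Christophersen and Ilten proved that the boundary complex $\A_n$ of the dual associahedron is \emph{unobstructed}, meaning that the cotangent module $T^2$ of its Stanley-Reisner ring vanishes. If $\K$ is an unobstructed sphere and $\Delta_m$ is a simplex, then the Stanley-Reisner scheme $\PP(\K*\Delta_m)$ is Fano and is a smooth point of its Hilbert scheme \cite[Propositions 2.1 and 2.2]{CI}. On the evidence of dimension two and of 74 examples in dimension three, they conjectured that a flag sphere is unobstructed as soon as each face of codimension two has valency four or five \cite[Conjecture 6.7]{CI}.

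The vanishing theorem was extended to the cluster complexes of types $A$, $D$ and $E$ by Ilten, N\'ajera Ch\'avez and Treffinger \cite{INT}, using categorification. Ilten, Meazzini and Petracci \cite{IMP} proved that $T^3$ of $\A_n$ vanishes too. Unobstructed $2$-spheres were classified by Ishida and Oda \cite[Corollary 2.5]{IO}, and unobstructed one-dimensional complexes in \cite{CKNSV}.

In this paper we determine how far the vanishing of $T^2$ for a sphere can be read from its links. The answer involves the eleven triangulated $2$-spheres with no vertex of valency greater than five. The last column of the following table gives, in cyclic order, the valencies of the neighbors of any vertex of valency four.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Name & Description & Valencies & Neighbors\\
\hline
$T_4$ & tetrahedron & $3^4$ & \\
$T_5$ & triangular bipyramid & $3^2\,4^3$ & $(3,4,3,4)$\\
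$T_6$ & octahedron & $4^6$ & $(4,4,4,4)$\\
$T_7$ & pentagonal bipyramid & $4^5\,5^2$ & $(4,5,4,5)$\\
$T_9$ & triaugmented triangular prism & $4^3\,5^6$ & $(5,5,5,5)$\\
$T_{10}$ & square antiprism with both squares coned & $4^2\,5^8$ & $(5,5,5,5)$\\
$T_{12}$ & icosahedron & $5^{12}$ & \\
$S_6$ & $T_5$ with one triangle starred & $3^2\,4^2\,5^2$ & $(3,5,4,5)$\\
\hline
$T_8$ & snub disphenoid & $4^4\,5^4$ & $(4,5,5,5)$\\
$S_7$ & $T_6$ with one triangle starred & $3\,4^3\,5^3$ & $(4,4,5,5)$\\
$S_8$ & $T_6$ with two opposite triangles starred & $3^2\,5^6$ & \\
\hline
\end{tabular}
\end{center}
All of them except $S_8$ are unobstructed. We call the first eight \emph{tame}.

The main result of the first part of the paper is Theorem \ref{main}: \emph{a sphere of dimension at least two whose two-dimensional links are all tame is unobstructed.} The sphere need not be a flag complex or the boundary of a polytope. Associahedra and simply laced cluster complexes have only the links $T_6$, $T_7$ and $T_9$, so the vanishing theorems of \cite{CI} and \cite{INT} are special cases. The list is optimal. For every $2$-sphere $S$ which is not tame there is an obstructed sphere whose two-dimensional links are among $S$, $T_4$, $T_6$ and $T_7$ (Theorem \ref{sharp}).

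The same method settles dimension three. A $3$-sphere with unobstructed vertex links is unobstructed, with exactly nine exceptions (Theorem \ref{dimthree}). Two of the nine are flag complexes, with 14 and 16 vertices. So the conjecture of Christophersen and Ilten is false, and it has exactly two counterexamples in dimension three.

One could hope to repair the conjecture by forbidding a few more links. In the second part we show that this is impossible. We star a sequence of edges at one apex of the suspension of a flag sphere, and find an exact criterion for the result to be unobstructed (Theorem \ref{pitch}). This is a second generalization of the theorem on $\A_n$, and it gives $d^{(1/2-o(1))d^2}$ unobstructed flag spheres of dimension $d-1$. It also gives, for every $n\ge3$, an obstructed flag $n$-sphere \emph{all} of whose proper links are unobstructed (Theorem \ref{nonlocal}). For these spheres the Hilbert scheme is singular at $\PP(\K*\Delta_m)$ for every $m\ge0$ (Proposition \ref{singular}). Thus the geometric consequence of the conjecture fails as well.

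\section{Preliminaries}

\subsection{Spheres and links}
We mostly keep the notation of \cite{CI}. A simplicial complex $\K$ has vertex set $V(\K)$. The link of a face $f$ is $\link(f)=\link(f,\K)$, and the \emph{valency} of $f$ is the number of vertices of its link. A link is \emph{proper} if $f\neq\emptyset$. A \emph{$d$-link} of $\K$ is a link of dimension $d$, proper or not. For a finite set $b$, the full simplex on $b$ is $\bar b$ and its boundary is $\partial b$. We drop the braces around a single vertex.

A \emph{sphere} always means a combinatorial sphere, with $\{\emptyset\}$ allowed in dimension $-1$. A \emph{ridge} is a face of codimension one, and a \emph{gallery} is a sequence of facets in which consecutive ones share a ridge. We use the following standard facts freely, see \cite{RS}. Links in a sphere are spheres. The faces of a sphere which miss a given vertex form a ball. Any two facets of a sphere or ball are joined by a gallery. No proper subcomplex of a sphere is a sphere of the same dimension.

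We write $s\sim t$ if $\{s,t\}$ is an edge, and $N(s)=N_\K(s)$ for the set of neighbors of $s$. A set of vertices is called connected if the graph induced on it is connected. A complex is \emph{flag} if every set of pairwise adjacent vertices is a face.

If $U$ is a set of non-empty faces, then $\langle U\rangle\subseteq|\K|$ is the union of the corresponding open simplices. Its components correspond to those of $U$ as a set ordered by inclusion. If $\emptyset\in U$, then $\langle U\rangle$ is the cone over this union. Throughout, \emph{the empty set counts as connected}, so that being connected is the same as having $\rH^0=0$.

\subsection{Cotangent cohomology of Stanley-Reisner rings}
We work over $\CC$. Let $A_\K=\CC[x_v:v\in V(\K)]/I_\K$ be the Stanley-Reisner ring and $\PP(\K)=\Proj A_\K$. The module $T^2(\K):=T^2_{A_\K}$ is graded by $\ZZ^{V(\K)}$. We call $\K$ \emph{obstructed} if $T^2(\K)\ne0$. For $b\subseteq V(\K)$, let $T^2_{-b}(\K)$ be the piece whose degree is minus the characteristic vector of $b$, and put
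\[
U_b=\{f\in\K: f\cup b\notin\K\},\qquad
\widetilde U_b=\{f\in\K:(f\cup b)\setminus v\notin\K\text{ for some }v\in b\}.
\]

\begin{theorem}[{\cite[Proposition 11 and Theorem 13]{AC1}}]\label{ac}
Let $\mathbf a,\mathbf b$ be non-negative integer vectors with disjoint supports $a,b$. The piece of $T^2(\K)$ of degree $\mathbf a-\mathbf b$ is zero unless $a\in\K$, the entries of $\mathbf b$ are $0$ or $1$, and $\emptyset\ne b\subseteq V(\link(a))$. In that case it is isomorphic to $T^2_{-b}(\link(a))$. Moreover, for $\emptyset\ne b\subseteq V(\K)$,
\[
T^2_{-b}(\K)\simeq H^1\big(\langle U_b\rangle,\langle\widetilde U_b\rangle;\CC\big).
\]
\end{theorem}

In particular every link in an unobstructed complex is unobstructed.

\section{Cotangent cohomology for spheres}

We first show that for spheres, flag or not, it is enough to test pairs of vertices. The following lemma is a variant of \cite[Proposition 4.8]{AC2}.

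\begin{lemma}\label{dual}
Let $\K$ be an $n$-sphere and $\emptyset\ne b\subseteq V(\K)$. Then $T^2_{-b}(\K)=0$ unless $|b|\ge2$ and $\partial b\subseteq\K$. In that case put
\[
D_v=\{f: f\cap b=\emptyset,\ f\cup(b\setminus v)\in\K\}\quad(v\in b),\qquad L=\bigcap_{v\in b}D_v .
\]
Then $T^2_{-b}(\K)\simeq\rH^0(\langle D_v\setminus L\rangle)$ for every $v\in b$.
\end{lemma}

\begin{proof}
The space $\langle U_b\rangle$ is either a cone or the complement in $|\K|$ of the closed star of $b$. So it is acyclic, and $T^2_{-b}(\K)\simeq\rH^0(\langle\widetilde U_b\rangle)$. If $|b|=1$ then $\widetilde U_b$ is empty, and if $\partial b\not\subseteq\K$ then $\widetilde U_b=U_b$. This proves the first claim.

In the remaining case $\widetilde U_b$ is the complement of the subcomplex $X=\{f\in\K:f\setminus b\in L\}$. Put $c=b\setminus v$ and $Y=X\cap\link(c)$. Then $X$ is the union of the two cones $\bar c*Y$ and $\bar v*\partial c*L$, whose intersection is $\partial c*Y$. Alexander duality and the Mayer-Vietoris sequence give
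\[
\rH^0(\langle\widetilde U_b\rangle)\simeq\rH_{n-1}(X)\simeq\rH_{n-2}(\partial c*Y)\simeq\rH_{n-|b|}(Y).
\]
Now $\link(c)$ is a sphere of dimension $n-|b|+1$, and $\link(c)\setminus Y=D_v\setminus L$. Alexander duality in $\link(c)$ finishes the proof.
\end{proof}

For distinct vertices $u,v$ of $\K$ define
\[
O(u,v)=O_\K(u,v)=\{f\in\link(u): f\cup v\notin\K\}.
\]
This set is closed upwards in $\link(u)$. For $b=\{u,v\}$ it equals $D_v\setminus L$, so
\begin{equation}\label{pair}
T^2_{-\{u,v\}}(\K)\simeq\rH^0(\langle O(u,v)\rangle).
\end{equation}

\begin{proposition}\label{pairs}
If all vertex links of a sphere $\K$ are unobstructed, then $T^2(\K)$ is the direct sum of the spaces \eqref{pair}. In particular, $\K$ is then unobstructed if and only if all the sets $O(u,v)$ are connected.
\end{proposition}

\begin{proof}
By Theorem \ref{ac} and Lemma \ref{dual} we must show that $D_v\setminus L$ is connected when $|b|\ge3$, $\partial b\subseteq\K$ and $v\in b$. For $s\in b$ put $\M_s=\link(b\setminus s)$. If $s,t\in b$ are distinct, then $D_s\setminus D_t$ is the set $O(t,s)$ of the proper link $\link(b\setminus\{s,t\})$. It is therefore connected and closed upwards in $\M_s$. Since $D_v\setminus L$ is the union of the sets $D_v\setminus D_s$, it suffices to show that any two non-empty ones meet.

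Suppose that $D_v\setminus D_s$ and $D_v\setminus D_t$ are non-empty and disjoint. Then $D_v\subseteq D_s\cup D_t$, so $D_v\setminus D_t$ is a subset of $D_s\setminus D_t$. This subset is clearly closed downwards. It is also closed upwards. Indeed, for $f\in D_v\setminus D_t$ we have $\link(f,\M_v)\subseteq\link(f,\M_s)$, and these spheres have the same dimension, so they are equal. As $D_s\setminus D_t$ is connected, we get $D_s\setminus D_t=D_v\setminus D_t$. Thus $D_s\subseteq D_v\cup D_t$, and by symmetry $D_t\subseteq D_v\cup D_s$. So no face lies in exactly one of $D_s,D_t,D_v$.

Some but not all facets of $\M_v$ lie in $D_v\setminus D_t$. Choose a ridge $r$ of $\M_v$ such that exactly one facet $r\cup x$ containing it lies in $D_v\setminus D_t$. Then $r\notin D_v\setminus D_t$ and $r\cup x\in D_s$, so $r$ lies in all three complexes. Hence $s,t,v$ are pairwise adjacent in the $2$-sphere
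\[
S=\link\big(r\cup(b\setminus\{s,t,v\})\big).
\]
Consider the links in $S$ of the three edges between them. Each has two vertices. No vertex outside $\{s,t,v\}$ lies in exactly one of these links, and $x$ lies in exactly two.

If $\{s,t,v\}\in S$, then each of the three links has a single vertex outside $\{s,t,v\}$, which contradicts the last sentence. Otherwise the links must be $\{x,y\}$, $\{x,z\}$ and $\{y,z\}$ for some vertices $y,z$. But the cycle $s,t,v$ cuts $S$ into two discs, and the two vertices of each link lie on opposite sides. This is impossible.
\end{proof}

If $\K$ is flag and $s\sim t$, then $\langle O(s,t)\rangle$ is the complement of the closed star of $t$ in $\link(s)$, which is connected. If $s\not\sim t$, then $O(s,t)$ consists of the faces of $\link(s)$ which meet $N(s)\setminus N(t)$. This gives the following form of \cite[Proposition 4.3]{CI}.

\begin{lemma}\label{flag}
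Let $s,t$ be distinct vertices of a flag sphere $\K$. If $s\sim t$ then $T^2_{-\{s,t\}}(\K)=0$. Otherwise $T^2_{-\{s,t\}}(\K)$ is $\rH^0$ of the graph induced on $N(s)\setminus N(t)$.
\end{lemma}

We will need the known results in dimensions one and two, cf.\ \cite[Example 17]{AC1} and \cite[Corollary 2.5]{IO}. Recall first why the table in the introduction is complete. It is classical that the $2$-spheres with all valencies four or five are $T_6,\dots,T_{10}$ and $T_{12}$, see \cite{FW} and \cite[Section 3]{CI}. They are flag complexes. Any other sphere with valencies at most five, except $T_4$, is obtained from a smaller one by starring a triangle whose vertices have valency at most four. This yields $T_5$, $S_6$, $S_7$ and $S_8$.

\begin{lemma}\label{low}
A polygon is unobstructed if and only if it has at most five vertices. A $2$-sphere is unobstructed if and only if its valencies are at most five and it is not $S_8$.
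\end{lemma}

\begin{proof}
We use Proposition \ref{pairs}. In a polygon, $O(u,v)$ is disconnected exactly when $u$ and $v$ have distance at least three. In $S_8$ take opposite vertices $u,v$ of the original octahedron. Their links meet in two disjoint edges, so $O(u,v)$ is disconnected.

Now let $S$ be a $2$-sphere with valencies at most five in which some $O(u,v)$ is disconnected. Then $Y=\link(u)\setminus O(u,v)$ is a disconnected subcomplex of the polygon $\link(u)$. Let $P$ be a component of $Y$ not containing $v$, and let $w$ be a vertex of $P$. In the polygon $\link(w)$ the vertices $u$ and $v$ are not adjacent, and their common neighbors are the neighbors of $w$ in $P$. There are two of them if $w$ has valency four, and one if $w$ has valency five. So $P$ is a path with two distinct ends, both of valency five.

Thus each component of $Y$ has at least two vertices. Since $\link(u)$ has at most five vertices, $Y$ is not an induced subcomplex of it, and so $S$ is not flag. If $u\not\sim v$, two components of $Y$ provide four vertices of valency five. If $u\sim v$, the component of $v$ has at least three vertices, so $u$ has valency five. So does $v$, since \eqref{pair} is symmetric in $u$ and $v$. Together with the ends of $P$ we again have four vertices of valency five. The only such sphere in the table which is not flag is $S_8$.
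\end{proof}

\section{Spheres with tame links}\label{sec:tame}

In this section $\K$ is a sphere of dimension $n\ge2$ whose $2$-links are unobstructed. In particular its faces of codimension two have valency at most five. Fix distinct vertices $u,v$ and put $\M=\link(u)$ and $O=O(u,v)$.

A facet $\sigma$ of $\M$ which does not contain $v$ either belongs to $O$ or has link $\partial\{u,v\}$ in $\K$. In the second case we call $\sigma$ a \emph{wall}. Let $\sigma$ be a wall, $w\in\sigma$ and $r=\sigma\setminus w$. The polygon $\link(r,\K)$ contains the path $u,w,v$. Let $x$ be the other neighbor of $u$ in this polygon, so that $r\cup x$ is the other facet of $\M$ containing $r$. There are three cases, according to the valency of $r$ in $\K$.
\begin{itemize}
\item If the valency is three, then $x=v$.
\item If the valency is four, then $r\cup x$ is a wall.
\item If the valency is five, then $r\cup x\in O$. We call $r$ a \emph{free ridge} and put $r^+=r\cup x$.
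\end{itemize}
A \emph{sheet} is a maximal set of walls connected by galleries of walls. Its \emph{rim} is the graph whose nodes are the free ridges of its walls, two being joined if they share a face of dimension $n-3$.

\begin{lemma}\label{rim}
If every sheet has connected rim, then $O$ is connected.
\end{lemma}

\begin{proof}
Let $r_1,r_2$ be free ridges sharing an $(n-3)$-face $f$. The faces in $O$ which contain $f$ form a copy of $O_{\link(f)}(u,v)$, and this is connected because $\link(f,\K)$ is a $2$-link. So $r_1^+$ and $r_2^+$ lie in the same component of $O$. By hypothesis the same is then true for any two free ridges of one sheet.

Next let $r\cup x$ and $r\cup x'$ be two facets of $\M$ which belong to $O$. If $v$ were a vertex of the polygon $\link(r,\K)$, it would be neither equal nor adjacent there to $x$ or $x'$. The polygon would then have at least six vertices. Hence $r\in O$, and the two facets lie in the same component.

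Every face in $O$ is contained in a facet of $\M$ belonging to $O$. Join two such facets by a gallery in $\M$ which avoids $v$. Successive members of $O$ in this gallery either share a ridge or are separated by a run of walls. Such a run lies in one sheet, and the gallery enters and leaves it through free ridges. In both cases we stay in the same component of $O$.
\end{proof}

For associahedra and cluster complexes the vanishing of $T^2$ rests on an explicit description of $\link(u)\cap\link(v)$, see \cite[Lemma 5.2]{CI} and \cite{INT}. We replace this by a property of the tame spheres which is visible in the last column of the table:
\begin{equation}\label{opposite}
\begin{gathered}
\text{of two opposite neighbors of a vertex of valency four,}\\
\text{either both or neither have valency five.}
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $\K$ be a sphere of dimension $n\ge2$. If every $2$-link of $\K$ is one of
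\[
T_4,\ T_5,\ T_6,\ T_7,\ T_9,\ T_{10},\ T_{12},\ S_6,
\]
then $T^2(\K)=0$.
\end{theorem}

\begin{proof}
For $n=2$ this is Lemma \ref{low}. For $n>2$ the vertex links are unobstructed by induction. By Proposition \ref{pairs} and Lemma \ref{rim} it is enough to prove that, for any $u$ and $v$, all rims are connected.

For a wall $\sigma$ let $\alpha(\sigma)$ be the set of $z\in\sigma$ such that $\sigma\setminus z$ is free. We claim that $\alpha$ is constant on each sheet. Let $\sigma=r\cup w$ and $\sigma'=r\cup w'$ be walls sharing the ridge $r$. As $r$ has valency four, both $\alpha(\sigma)$ and $\alpha(\sigma')$ are subsets of $r$. Given $z\in r$, consider the $2$-link $S=\link(r\setminus z,\K)$. The neighbors of $z$ in $S$ are $u,w,v,w'$, in this cyclic order. The valencies of $w$ and $w'$ in $S$ are those of $\sigma\setminus z$ and $\sigma'\setminus z$ in $\K$. By \eqref{opposite} we have $z\in\alpha(\sigma)$ if and only if $z\in\alpha(\sigma')$. This proves the claim.

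The free ridges of a sheet are therefore the faces $\sigma\setminus z$, where $\sigma$ runs through the sheet and $z$ through a fixed set $\alpha$. Changing $z$, or replacing $\sigma$ by an adjacent wall, moves along an edge of the rim. So the rim is connected.
\end{proof}

\begin{corollary}[\cite{CI}, \cite{INT}]
The complexes $\A_n$, and more generally the cluster complexes of simply laced finite root systems, are unobstructed.
\end{corollary}

\begin{proof}
A link in the cluster complex of a Dynkin diagram is the cluster complex of a subdiagram \cite[Section 3]{FZ}. The simply laced diagrams of rank three are $A_1\times A_1\times A_1$, $A_1\times A_2$ and $A_3$. They give $T_6$, $T_7$ and $T_9$. In smaller rank we have the $0$-sphere, the square and the pentagon.
\end{proof}

\section{Unobstructed spheres in dimension three}

When the links $T_8$ and $S_7$ are allowed, a sheet can be an annulus. We first construct the $3$-spheres in which this happens.

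For $3\le m\le5$ let $F_m$ be the band of $2m$ triangles of an $m$-gonal antiprism, and let $C,C'$ be its boundary cycles. A \emph{cap} for $C$ is a triangulated disc with boundary $C$ of one of two types. It is either a cone over $C$ with a new apex (type c), or $m\le4$ and it has no interior vertex (type d).

Take two different caps $E_u$ and $E_v$, where two cones are different if their apexes are. For an edge $e$ of $C$, let $e\cup x_e$ and $e\cup y_e$ be the triangles of $E_u$ and $E_v$ containing it. Then $x_e\ne y_e$. With two further vertices $u,v$, form the tetrahedra
\begin{equation}\label{plug}
e\cup\{u,x_e\},\qquad e\cup\{x_e,y_e\},\qquad e\cup\{y_e,v\}\qquad(e\text{ an edge of }C).
\end{equation}
They generate a ball with boundary $\partial\{u,v\}*C$, which we call a \emph{plug}. A plug of type cc is the join of $C$ with a path $u,x,y,v$. A plug of type cd is the union of $C*\overline{\{u,x\}}$ and $E_v*\partial\{x,v\}$, and type dc is symmetric to it. Type dd occurs only for $m=4$. It consists of the tetrahedron on the vertices of $C$ and the two cones $\bar u*E_u$ and $\bar v*E_v$.

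The union of $\partial\{u,v\}*F_m$ with a plug for $C$ and a plug for $C'$ is a $3$-sphere, since it arises from a suspended $2$-sphere by retriangulating two balls. The link of a vertex of $F_m$ is $T_8$ or $S_7$, and the link of an apex is a tetrahedron or a bipyramid over $C$ or $C'$. The links of $u$ and $v$ consist of $F_m$ and two caps, so they have valencies at most five. One of them is $S_8$ exactly when $m=3$ and both its caps are cones.

Discard these cases. Up to exchanging $u$ with $v$ and $C$ with $C'$, the spheres in Table \ref{nine} remain. The choice of diagonals for $m=4$ does not matter, since the symmetries of $F_4$ preserving $C$ act transitively on the pairs formed by a diagonal of $C$ and a diagonal of $C'$. The numbers of vertices and facets, together with the links, show that no two of the nine are isomorphic. The first seven have a link $S_7$ and are not flag. The last two are flag, being obtained from the suspensions of $T_{10}$ and $T_{12}$ by starring two edges.

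\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & Plugs & Vertices & Facets & $\link(u),\ \link(v)$\\
\hline
3 & cd, dc & 10 & 22 & $S_7,\ S_7$\\
4 & dd, dd & 10 & 26 & $T_8,\ T_8$\\
4 & cd, dd & 11 & 29 & $T_9,\ T_8$\\
4 & cd, dc & 12 & 32 & $T_9,\ T_9$\\
4 & cd, cd & 12 & 32 & $T_{10},\ T_8$\\
4 & cc, dd & 12 & 33 & $T_9,\ T_9$\\
4 & cc, cd & 13 & 36 & $T_{10},\ T_9$\\
4 & cc, cc & 14 & 40 & $T_{10},\ T_{10}$\\
5 & cc, cc & 16 & 50 & $T_{12},\ T_{12}$\\
\hline
\end{tabular}
\caption{The obstructed $3$-spheres with unobstructed vertex links.}\label{nine}
\end{table}

\begin{theorem}\label{dimthree}
A $3$-sphere $\K$ is unobstructed if and only if all its edges have valency at most five, no vertex link is $S_8$, and $\K$ is none of the nine spheres in Table \ref{nine}.
\end{theorem}

\begin{proof}
By Lemma \ref{low} the first two conditions say that the vertex links are unobstructed, so they are necessary. In each of the nine spheres $\langle O(u,v)\rangle$ consists of the interiors of two caps. So these spheres are obstructed.

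Assume now that $\K$ is obstructed and has unobstructed vertex links. By Proposition \ref{pairs} and Lemma \ref{rim} there are vertices $u,v$ and a sheet with disconnected rim. Glue disjoint copies of the triangles of this sheet along their edges of valency four. The result is a compact connected surface $F$ with a map to $\link(u)$. Each boundary edge of $F$ is free or has valency three. The union of the free edges of $F$ is disconnected.

\vspace{1ex}
\noindent{\bf Step 1: the vertices of $F$.}
Consider a vertex of $F$ which lies in $\ell$ triangles and maps to $w\in\K$. Put $S=\link(w)$. The $\ell$ triangles give $\ell$ edges common to the polygons $\link(u,S)$ and $\link(v,S)$. At an interior vertex they form a cycle, so $\ell\le5$. At a boundary vertex they form a path $w_0,\dots,w_\ell$. Its inner vertices have valency four in $S$, and its ends have valency three or five. Here $\ell\le3$. Indeed, if $\ell=4$ then both polygons are the pentagon $w_0,\dots,w_4$, and the vertex would be interior.

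Call a boundary vertex \emph{mixed} if one end of the path, say $w_0$, has valency three and the other has valency five. We claim that then $\ell=1$. Otherwise $w_0$ has the neighbor $w_1$ of valency four, so $S$ is $T_5$ or $S_6$ by the table in the introduction. But then \eqref{opposite} fails for the opposite neighbors $w_{\ell-2}$ and $w_\ell$ of $w_{\ell-1}$.

\vspace{1ex}
\noindent{\bf Step 2: $F$ is the band of an antiprism.}
Euler's formula reads
\[
6\chi(F)=\sum_{\text{interior vertices}}(6-\ell)+\sum_{\text{boundary vertices}}(3-\ell),
\]
and all terms are non-negative. If $F$ were a disc, the free edges would form at least two arcs on its boundary. There would be at least four mixed vertices, and the sum would be at least $8$. Hence $\chi(F)\le0$. It follows that $\chi(F)=0$, that there are no interior vertices, and that $\ell=3$ everywhere. No vertex is mixed, so the free edges fill at least two boundary circles. Thus $F$ is an annulus all of whose boundary edges are free.

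A polygon with at most five vertices does not contain two disjoint paths of length three, so $F$ embeds in $\link(u)$ and in $\link(v)$. Since $\ell=3$ everywhere, $F$ has as many triangles as boundary edges, and no triangle has two boundary edges. So each triangle has exactly one, and the triangles form a cyclic strip. Their boundary edges alternate between the two circles, as otherwise some vertex would have $\ell=2$. Hence $F$ is the band of an $m$-gonal antiprism for some $m\ge3$.

\vspace{1ex}
\noindent{\bf Step 3: the plugs.}
Let $C$ be a boundary cycle of $F$. It bounds discs $E_u\subseteq\link(u)$ and $E_v\subseteq\link(v)$ on the side away from $F$. In either disc, each vertex of $C$ lies in at most two triangles. If each lies in two, then consecutive edges of $C$ have the same opposite vertex. The disc is then a cone, and $m\le5$. Otherwise some triangle contains two consecutive edges of $C$. If it is not the whole disc, then the other triangle on its third edge contains the next edge of $C$ at both ends, and $m=4$. So $E_u$ and $E_v$ are caps.

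Each edge $e$ of $C$ is free, so its link is a pentagon containing the path $u,x_e,y_e,v$. Hence $E_u\neq E_v$, and $\K$ contains the plug \eqref{plug}. The same holds for the other boundary cycle $C'$. The only possible coincidence among the vertices found is between the apex of a cap in $\link(u)$ and the apex of the cap in $\link(v)$ for the other cycle. The link of such a vertex would contain two different $2$-spheres, which is impossible. So $\K$ contains one of the $3$-spheres constructed above, and therefore equals it.
\end{proof}

\begin{corollary}
Conjecture 6.7 of \cite{CI} is false. In dimension three its only counterexamples are the last two spheres in Table \ref{nine}.
\end{corollary}

\section{Unobstructed spheres via starring in a suspension}

Let $\M$ be a flag sphere and $\z=(z_1,\dots,z_\ell)$ a sequence of distinct vertices, with underlying set $Z$. Start with the suspension $\partial\{u,v\}*\M$. For $i=1,\dots,\ell$ in this order, star a new vertex $z_i'$ into the edge $\{z_i,v\}$. We denote the result by $\M[\z]$. It is a flag sphere, and it is the boundary of a polytope if $\M$ is.

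The case $r=4$ of \cite[Theorem 6.2]{CI} says that $\A_{n+1}=\A_n[\z]$, where $\z$ is a suitable ordering of the diagonals at one corner of the $n$-gon. In mesh generation the same operation is known as tent pitching \cite{US}.

The edges of $\M[\z]$ are as follows. Put $x'=x$ for $x\in V(\M)\setminus Z$. The link of $u$ is $\M$, and $x\mapsto x'$ is an isomorphism from $\M$ to the link of $v$. The edges outside the closed stars of $u$ and $v$ are
\[
\{z_i',z_i\},\qquad\text{and}\qquad\{z_i',z_j\}\quad\text{for } i<j \text{ and } z_i\sim z_j .
\]
Reversing $\z$ gives an isomorphic complex, with $u$ exchanged with $v$ and $z_i$ with $z_i'$.

For $x\in V(\M)$ put $\M_x=\link(x,\M)$, and let $\z|_x$ be the subsequence of $\z$ formed by the neighbors of $x$. From the list of edges we read off the remaining vertex links of $\M[\z]$:
\begin{equation}\label{links}
\begin{aligned}
\link(x)&\simeq\M_x[\z|_x] &&\text{with apexes $u,v$, for $x\in V(\M)\setminus Z$},\\
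\link(z_i)&\simeq\M_{z_i}[(z_1,\dots,z_{i-1})|_{z_i}] &&\text{with apexes $u,z_i'$},\\
\link(z_i')&\simeq\M_{z_i}[(z_{i+1},\dots,z_\ell)|_{z_i}] &&\text{with apexes $z_i,v$}.
\end{aligned}
\end{equation}
Since $N(u)\setminus N(v)=Z$, Lemma \ref{flag} shows that $T^2_{-\{u,v\}}(\M[\z])$ is $\rH^0$ of the graph induced on $Z$.

\begin{lemma}\label{otherpairs}
Assume that $\M$ is unobstructed and is not a suspension with both apexes in $Z$. Then $T^2_{-\{s,t\}}(\M[\z])=0$ for all pairs $\{s,t\}\ne\{u,v\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{flag} we may assume $s\not\sim t$, and we must show that $W=N(s)\setminus N(t)$ is connected. Up to exchanging $s$ with $t$ and reversing $\z$, there are four cases.

\vspace{1ex}
\noindent{\bf Case $s=z_i$, $t=v$.} Here $W$ contains $u$, and its other elements are adjacent to $u$.

\vspace{1ex}
\noindent{\bf Case $s,t\in V(\M)\setminus Z$.} The set $W_0=N_\M(s)\setminus N_\M(t)$ is connected because $\M$ is unobstructed. The other elements of $W$ are the $z_h'$ with $z_h\in W_0$, and $z_h'\sim z_h$.

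\vspace{1ex}
\noindent{\bf Case $s=z_i$, $t\in V(\M)$.} We have $z_i'\in W$ and $u\notin W$. Any other element of $W$ which is not adjacent to $z_i'$ is some $z_h$ with $h<i$. Then $z_h'\in W$, and $z_h'$ is adjacent to both $z_h$ and $z_i'$.

\vspace{1ex}
\noindent{\bf Case $s=z_i$, $t=z_j'$.} We have $u\in W$, and $u$ is adjacent to all of $W\cap V(\M)$. Any other element of $W$ is some $z_h'$ with $h\le i$, $h\ne j$ and $z_h\not\sim z_j$. If $h<i$, it is adjacent to $z_h\in W$. It remains to treat $z_i'$ when $z_i\not\sim z_j$. There is a vertex $y\in N_\M(z_i)\setminus N_\M(z_j)$, since otherwise $\M$ would contain, and hence equal, the sphere $\partial\{z_i,z_j\}*\M_{z_i}$. This $y$ lies in $W$. Either $y\sim z_i'$, or $y=z_h$ with $h<i$ and $z_h'\in W$ is adjacent to both $y$ and $z_i'$.
\end{proof}

Let $f$ be a face of $\M$, possibly empty. Deleting the terms of $\z$ which lie in $f$ cuts $\z$ into runs of consecutive terms. We call $\z$ \emph{admissible} if, for every $f$ and every such run, the terms of the run which are vertices of $\link(f,\M)$ form a connected set. The condition for $f=\emptyset$ is that $Z$ is connected. The conditions for $f\ne\emptyset$ say precisely that all the sequences on the right of \eqref{links} are admissible.

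\begin{theorem}\label{pitch}
Let $\M$ be a flag sphere. Then $\M[\z]$ is unobstructed if and only if $\M$ is unobstructed and $\z$ is admissible.
\end{theorem}

\begin{proof}
We use induction on $\dim\M$. For $\M=\{\emptyset\}$ the complex $\M[\z]$ is a $0$-sphere, and the statement is clear. If $\M[\z]$ is unobstructed, then so are $\M=\link(u)$ and the links \eqref{links}, and $Z$ is connected. By induction $\z$ is admissible.

Conversely, let $\M$ be unobstructed and $\z$ admissible. By induction all vertex links of $\M[\z]$ are unobstructed, and $T^2_{-\{u,v\}}=0$ since $Z$ is connected. By Proposition \ref{pairs} and Lemma \ref{otherpairs}, it remains to exclude that $\M=\partial\{z_i,z_j\}*\mathcal N$ with $i<j$.

Suppose this is the case. Every facet $f$ of $\mathcal N$ has link $\partial\{z_i,z_j\}$ in $\M$, so by admissibility $f$ contains one of $z_{i+1},\dots,z_{j-1}$. Let $z_h$ be the first of these in $f$, and choose $f$ so that $h$ is maximal. By maximality, the other facet of $\mathcal N$ containing $f\setminus z_h$ is $(f\setminus z_h)\cup z_g$ with $i<g<h$. The face $(f\setminus z_h)\cup z_j$ of $\M$ has link $\partial\{z_g,z_h\}$ and contains no term between $z_g$ and $z_h$. This contradicts admissibility.
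\end{proof}

Any ordering of a face is admissible. So Theorem \ref{pitch} shows once more that $\A_n$ is unobstructed, and the diagonals at a corner can be replaced at each step by an arbitrary ordered facet.

\begin{corollary}
Up to isomorphism, there are at least $d^{(1/2-o(1))d^2}$ unobstructed flag spheres which are boundaries of $d$-polytopes with $d(d+3)/2$ vertices.
\end{corollary}

\begin{proof}
Let $\mathcal F_0$ consist of the sphere $\{\emptyset\}$. Let $\mathcal F_{d+1}$ be the set of isomorphism classes of the $\M[\z]$ with $\M\in\mathcal F_d$ and $\z$ an ordered facet. The members of $\mathcal F_d$ are unobstructed and have $n_d=d(d+3)/2$ vertices. Put $g_d=\sum_{\M\in\mathcal F_d}1/|\Aut\M|$.

An automorphism of a sphere which fixes a facet pointwise is trivial. So there are at least $d!\,g_d$ isomorphism classes of pairs $(\M,\z)$. The triple $(\M[\z],u,v)$ determines the pair, since $\M=\link(u)$ and $z_i$ is the element of $N(u)\setminus N(v)$ with exactly $i$ neighbors in $N(v)\setminus N(u)$. In particular the triple has no non-trivial automorphism. A given $\K\in\mathcal F_{d+1}$ thus comes from at most $n_{d+1}^2/|\Aut\K|$ classes of pairs. Hence $g_{d+1}\ge d!\,g_d/n_{d+1}^2$, and $\log|\mathcal F_d|\ge\log g_d\ge(\frac12-o(1))d^2\log d$.
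\end{proof}

\section{Obstructed spheres with unobstructed links}

The two flag spheres in Table \ref{nine} are $T_{10}[p,q]$ and $T_{12}[p,q]$, where $p$ and $q$ are vertices at distance three in the edge graph. To generalize them we need unobstructed spheres containing such a pair of vertices.

\begin{lemma}\label{far}
For every $n\ge2$ there is an unobstructed flag $n$-sphere with $6n-2$ vertices which is the boundary of a polytope and has two vertices at distance three.
\end{lemma}

\begin{proof}
We construct inductively such a sphere $\M$ together with a path $\z=(z_1,z_2,z_3,z_4)$ such that
\begin{itemize}
\item[(a)] $z_1$ and $z_4$ have distance three, and
\item[(b)] for $i=2,3$, every common neighbor of $z_{i-1}$ and $z_{i+1}$ is equal or adjacent to $z_i$.
\end{itemize}
For $n=2$ take $T_{10}$ and a shortest path between its two vertices of valency four.

Such a path is admissible. Indeed $Z$ is connected, and by (a) no proper link contains both $z_1$ and $z_4$. So if the condition failed for a face $f$ and a run, the terms of the run in $\link(f)$ would be exactly $z_{i-1}$ and $z_{i+1}$, with $i=2$ or $3$. Then $z_i$ lies in the run, so $z_i\notin f$. By (b) it is adjacent to all vertices of $f$. As $\M$ is flag we get $z_i\in\link(f)$, a contradiction.

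By Theorem \ref{pitch} the sphere $\M[\z]$ is unobstructed, and it has six more vertices than $\M$. We claim that its path $(z_1',z_2',z_3,z_4)$ satisfies (a) and (b). Consider the pairs $\{z_1',z_4\}$, $\{z_1',z_3\}$ and $\{z_2',z_4\}$. None of them is an edge, and none has $u$ or $v$ as a common neighbor. Removing primes sends a common neighbor of such a pair to a common neighbor of the corresponding pair in $\M$. This gives (a). It also shows that a common neighbor of $z_1'$ and $z_3$ is $z_2$, or $z_2'$, or a vertex of $N_\M(z_2)\setminus Z$. Each of these is equal or adjacent to $z_2'$. The same argument applies to $z_2'$ and $z_4$, which proves (b).
\end{proof}

\begin{theorem}\label{nonlocal}
For every $n\ge3$ there is a flag $n$-sphere $\K_n$ with $6n-4$ vertices, the boundary of a polytope, such that all proper links of $\K_n$ are unobstructed and $\dim_\CC T^2(\K_n)=1$. In particular all its faces of codimension two have valency four or five.
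\end{theorem}

\begin{proof}
Let $\M$ be an $(n-1)$-sphere as in Lemma \ref{far}, with vertices $p,q$ at distance three, and put $\K_n=\M[p,q]$. No vertex of $\M$ is adjacent to both $p$ and $q$. So each sequence on the right of \eqref{links} has at most one term, and is admissible. By Theorem \ref{pitch} all vertex links of $\K_n$ are unobstructed, and hence so are all proper links. Since $\M$ is not a suspension with apexes $p$ and $q$, Proposition \ref{pairs} and Lemma \ref{otherpairs} give $T^2(\K_n)=T^2_{-\{u,v\}}(\K_n)\simeq\CC$. The last claim follows from Lemma \ref{low}, as a flag polygon has at least four vertices.
\end{proof}

It follows that for no $d\ge2$ can the unobstructed flag spheres be characterized by a list of permitted $d$-links. Such a list would have to contain every unobstructed flag $d$-sphere, and so it would admit $\K_{d+1}$.

A non-zero $T^2$ need not contain actual obstructions to deformations. Here it does.

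\begin{proposition}\label{singular}
For all $n\ge3$ and $m\ge0$, the Fano scheme $X=\PP(\K_n*\Delta_m)$ is a singular point of its Hilbert scheme.
\end{proposition}

\begin{proof}
Write $A=P/I$ for the Stanley-Reisner ring of $\K_n*\Delta_m$, and let $y$ be the variable of a vertex of $\Delta_m$. The ring $A$ is Cohen-Macaulay of dimension at least three. So $A=\bigoplus_jH^0(\CO_X(j))$, and $H^1(\CO_X(j))=0$ for all $j$. By cohomology and base change, the embedded deformations of $X$ over a local Artin ring $R$ are the same as the flat graded quotients of $P\otimes R$ which lift $A$. We give such a quotient over $\CC[\varepsilon]/\varepsilon^2$ which does not lift to $\CC[\varepsilon]/\varepsilon^3$.

Let $w$ be a vertex of $\K_n$ whose link is a suspension with apexes $s,t$. There is a homomorphism $I\to A$ sending $x_sx_t$ to $x_wy$ and all other monomial generators to zero. Indeed, the only relations to check are those between $x_sx_t$ and a generator $x_sx_r$ or $x_tx_r$ with $r\ne s,t$. In that case $r$ is neither equal nor adjacent to $w$, so $x_rx_w=0$ in $A$, as required.

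By \eqref{links} this applies to $w=p$ with apexes $u,p'$, and to $w=p'$ with apexes $p,v$. The sum of the two homomorphisms defines a first order deformation. Suppose that it lifts to a flat graded quotient $B$ over $\CC[\varepsilon]/\varepsilon^3$. Then $\varepsilon^2B\simeq A$, and in $B$ we have
\begin{align*}
x_ux_{p'}&=\varepsilon x_py+\varepsilon^2g_1, & x_px_v&=\varepsilon x_{p'}y+\varepsilon^2g_2,\\
x_ux_{q'}&=\varepsilon^2g_3, & x_ux_v&=\varepsilon^2g
\end{align*}
for some quadrics $g,g_1,g_2,g_3\in A$. Computing each of $x_ux_vx_{p'}$ and $x_ux_vx_{q'}$ in two ways gives the identities
\[
g\,x_{p'}=x_{p'}y^2+g_1x_v,\qquad g\,x_{q'}=g_3x_v
\]
in $A$. By the first, the coefficient of $y^2$ in $g$ is $1$. By the second it is $0$. So there is no lifting.
\end{proof}

We finish by showing that the list in Theorem \ref{main} is optimal. Table \ref{nine} already shows that neither $T_8$ nor $S_7$ can be added to it. In fact $T_8$ cannot be admitted even if $T_9$, $T_{10}$ and $T_{12}$ are given up.

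\begin{theorem}\label{sharp}
Let $S$ be a $2$-sphere which is not tame. Then there is an obstructed sphere of dimension at least two all of whose $2$-links are among $S$, $T_4$, $T_6$ and $T_7$. It can be chosen flag if $S$ is flag.
\end{theorem}

\begin{proof}
If $S$ is obstructed, take $S$ itself. For $S=S_7$ take the first sphere in Table \ref{nine}, whose vertex links are $S_7$ and $T_4$. By Lemma \ref{low} only $S=T_8$ remains.

We use the flag $3$-sphere $\Delta_{12,33}$ of Venturello \cite[Section 3]{Ve}. After renaming, its vertices are $a_i$ for $i\in\ZZ/3$ and $c_j$ for $j\in\ZZ/9$. Its non-edges are the three pairs of the $a_i$, the pairs $\{c_j,c_{j+1}\}$, and the pairs $\{a_i,c_j\}$ with $j\equiv i\bmod 3$. The link of $a_i$ is $T_6$. The link of $c_j$ has eight vertices, each lying in at least two of its non-edges. So it has valencies at most five, and being flag it is $T_8$.

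Let $\Y$ be the flag complex whose vertices are two symbols $p,q$, the eight non-zero vectors $x\in\FF_3^2$, and the eight non-zero linear forms $\xi$ on $\FF_3^2$, and whose non-edges are
\[
\{p,q\},\quad\{p,\xi\},\quad\{q,x\},\quad\{x,-x\},\quad\{\xi,-\xi\},\quad\text{and}\quad\{x,\xi\}\ \text{ with }\xi(x)=1 .
\]
The links of $p$ and $q$ are boundaries of four-dimensional cross-polytopes. The other vertices are permuted transitively by $\GL_2(\FF_3)$ and the symmetry which exchanges vectors with forms and $p$ with $q$.

Write forms in square brackets and consider the link of the vector $(1,0)$. It contains the three pairwise non-adjacent vertices $[0,1]$, $[0,-1]$ and $p$. Its other vertices are $(e,1)$, $(e,-1)$ and $[-1,e]$ for $e\in\FF_3$. These three triples are the remaining non-neighbors of $[0,1]$, $[0,-1]$ and $p$ respectively. The non-edges among these nine vertices form the $9$-cycle
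\[
\dots,\ (e,1),\ (-e,-1),\ [-1,e-1],\ (e+1,1),\ \dots
\]
So this link is $\Delta_{12,33}$. Hence $\Y$ is a combinatorial $4$-manifold whose $2$-links are $T_6$ and $T_8$.

The vertex set of $\Y$ is the disjoint union of $p\cup N(p)$ and $q\cup N(q)$, and each of these sets induces a cone. Thus $|\Y|$ is the union of regular neighborhoods of two collapsible subcomplexes, glued along their boundaries. These neighborhoods are PL balls \cite[Chapter 3]{RS}, so $\Y$ is a sphere.

The flag $5$-sphere $\Y[p,q]$ is obstructed, because $p\not\sim q$. Apply \eqref{links} repeatedly, and note that $p$ and $q$ have no common neighbor. Each $2$-link of $\Y[p,q]$ is then seen to be a $2$-link of $\Y$, or of the form $C[\z]$ with $C$ a square or a pentagon and $\z$ of length at most one. The latter spheres are $T_6$, $T_7$ and $T_8$.
\end{proof}

\end{document}
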